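\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\si}{\sigma}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Schur--Weyl duality for fused Hecke algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fused Hecke algebra acts on a tensor product of symmetric powers of the vector representation of $U_q(gl_N)$, and gives the whole centraliser when $q$ is not a root of unity. We study this statement over any field and for any $q$. We find its exact range of validity for $N=2$, for the tensor powers of one symmetric power, for the chain attached to any infinite sequence of exponents, and for all tensor products in which fewer than $N/2$ exponents reach the quantum characteristic. In particular, we prove the duality at roots of unity for families of tensor products with exponents of arbitrary size.
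\end{abstract}

\section{Introduction}

Let $V$ be the vector representation of $U_q(gl_N)$. According to the Schur--Weyl duality, every endomorphism of $V^{\otimes d}$ commuting with $U_q(gl_N)$ comes from the Hecke algebra. This is due to Jimbo \cite{Ji} for generic $q$. Du, Parshall and Scott \cite{DPS} proved it over any field and for any $q$, with divided powers included in the quantum group.

Cramp\'e and Poulain d'Andecy \cite{CP} extended the duality to the tensor products of symmetric powers
\[S^{\bk}V=S^{k_1}V\otimes\dots\otimes S^{k_n}V\ .\]
They introduced the fused Hecke algebra $H_{\bk}$, which does not depend on $N$, and proved that it surjects onto the centraliser when $q$ is not a root of unity. The kernel was then studied for $\bk=(k,1,\dots,1)$ in \cite{PZ}, and with Kazhdan--Lusztig bases in \cite{GP}. These works treat the duality in the semisimple situation, as does the description by symmetric webs in \cite{RT}.

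\vskip .2cm
In this paper we remove the assumption on $q$ and on the field. Let $\ell$ be the smallest positive integer whose $q$-number vanishes. The duality is known to survive in two cases. The first is $n\leq N$, where $H_\bk$ is the centraliser by the theory of $q$-Schur algebras \cite{DJ,Do2}. The second is when all $k_i<\ell$. Then $S^\bk V$ is a summand of a tensor power of $V$ and \cite{DPS} applies (see \cite{ALZ} for $U_q(sl_2)$).

So assume that $n>N\geq2$, that $k_1\geq\dots\geq k_n\geq1$, and that the number $s$ of exponents $k_i\geq\ell$ is not zero. Theorem \ref{thm-main} gives the following answers.

$\bullet$ For $N=2$, the duality holds if and only if $k_2+\dots+k_n<\ell$.

$\bullet$ For $2s<N$, it holds if and only if $\ell>2$ and $\sum_i\min(k_i,\ell-2)\leq(N-1)(\ell-2)+1$. For $N\geq4$ this condition is necessary whatever $s$ is.

$\bullet$ It fails for a constant sequence $\bk$, and it fails from some level on in the chain attached to any infinite sequence with an entry $\geq\ell$.

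Whenever the duality holds, the centraliser has the generic dimension and the kernel is the specialisation of the generic kernel.

\vskip .2cm
To prove the duality, we filter the endomorphisms in the way one filters differential operators on a projective space by their order. A vanishing theorem for $\Ext^1$ shows that each leading term comes from $H_\bk$. To disprove it, we start from one exceptional map for $gl_1$ or $gl_2$ and extend it, first in $N$ and then in $\bk$. The first extension is in the spirit of row removal \cite{Do2}. A precursor of the failure is Smith's observation \cite{Sm} that in positive characteristic the hyperalgebra does not give all differential operators on the projective line.

\paragraph{Some perspectives.} The classification is not complete. It leaves undecided some sequences with $N=3$ and $s=2$, and the sequences with $N\geq4$ and $2s\geq N$ that satisfy the necessary condition above. We show in Section \ref{sec-ex} that this condition is not sufficient for $N=4$ and $s=2$, so the hypothesis $2s<N$ cannot be dropped. We do not address the conjectures of \cite{CP,GP} on a generator of the kernel.

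\section{The fused Hecke algebra for an arbitrary parameter}

\subsection{Definition and action on tensor spaces}

Let $F$ be a field and $q\in F^\times$. We write $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$, and $\qb{m}{u}$ for the $q$-binomials. Let $\ell$ be the smallest positive integer with $[\ell]=0$, or $\infty$ if there is none. Congruences are modulo $\ell$. Recall that $[m]=0$ if and only if $m\equiv0$, that $\qb{m}{u}\neq0$ for $0\le u\leq m<\ell$, and that $\qb{m}{\ell-1}\neq0$ for $m\equiv-1$.

Let $G=G_N$ be Lusztig's divided power form of $U_q(gl_N)$ over $F$. Its vector representation $V=V_N$ has basis $e_1,\dots,e_N$, and we call $c$ the \emph{colour} of $e_c$. The generator $\si_i$ of the Hecke algebra $H_d$ acts on the factors $i,i+1$ of $V^{\otimes d}$ by
\begin{equation}\label{R}
e_c\otimes e_{c'}\mapsto\begin{cases}q\,e_c\otimes e_c&\text{if $c=c'$,}\\
e_{c'}\otimes e_c+(q-q^{-1})\,e_c\otimes e_{c'}&\text{if $c<c'$,}\\
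e_{c'}\otimes e_c&\text{if $c>c'$.}\end{cases}
\end{equation}
For a composition $\mu$ of $d$, let $M^\mu$ be the right $H_d$-module induced from the character $\si_i\mapsto q$ of the parabolic subalgebra of type $\mu$. We have
\[M^\mu\otimes_{H_d}V^{\otimes d}=S^{\mu_1}V\otimes S^{\mu_2}V\otimes\cdots=:S^\mu V\ .\]

\begin{defi}
The fused Hecke algebra is $H_\bk=\End_{H_d}(M^\bk)$, where $d=k_1+\dots+k_n$. We say that the duality holds for $\bk$ if the natural map $H_\bk\to\End_G(S^\bk V)$ is surjective.
\end{defi}

The algebra $H_\bk$ has a basis indexed by double cosets, that is by fused permutations, and it commutes with base change \cite{DJ}. If all $k_i<\ell$, the product $P_\bk$ of the $q$-symmetrisers is defined and $H_\bk\cong P_\bk H_dP_\bk$ is the algebra of \cite{CP}.

\paragraph{Universal maps.} A \emph{fused morphism} is an element of some $\Hom_{H_d}(M^\mu,M^\nu)$. A map $S^\mu V\to S^\nu V$ is \emph{universal} if it is induced by a fused morphism. Compositions and tensor products of universal maps are universal. We use the following ones (see \cite{Br}).
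\begin{itemize}
\item The \emph{merge} $S^{b}V\otimes S^{b'}V\to S^{b+b'}V$ multiplies monomials, up to a power of $q$.
\item The \emph{split} goes in the other direction. It detaches $\prod e_c^{u_c}$ from $\prod e_c^{t_c}$ with coefficient $\prod\qb{t_c}{u_c}$, up to a power of $q$.
\item The two \emph{crossings} $S^bV\otimes S^{b'}V\to S^{b'}V\otimes S^bV$ are induced by products of the $\si_i$, or of the $\si_i^{-1}$. They are invertible, so the duality does not depend on the order of $k_1,\dots,k_n$.
\item The \emph{norm} $S^bV\to V^{\otimes b}$ is the iterated split. Its image lies in the divided power $\Gamma^bV\subset V^{\otimes b}$, and its kernel is spanned by the monomials with an exponent $\geq\ell$. For $b<\ell$ it identifies $S^bV$ with $\Gamma^bV$, which is then a summand of $V^{\otimes b}$.
\end{itemize}
By \eqref{R}, a strand moving to the right through $\si_i$, or to the left through $\si_i^{-1}$, can only increase its colour. With the opposite crossings it can only decrease its colour. In both cases the only term in which it keeps its colour is the flip, up to a power of $q$.

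The modules $M^\mu$ are self-dual, so fused morphisms have a transposition $\psi\mapsto\psi^T$. It reverses compositions, respects tensor products, fixes the $\si_i$, and exchanges merges and splits up to powers of $q$.

\subsection{Main result}

\begin{thm}\label{thm-main}
Let $N\geq2$ and $k_1\geq\dots\geq k_n\geq1$, and let $s$ be the number of indices $i$ with $k_i\geq\ell$. The duality holds if $n\leq N$ or $s=0$. Assume that $n>N$ and $s\geq1$.
\begin{enumerate}
\item The duality fails if $\sum_i\min(k_i,\ell-1)>N(\ell-1)$.
\item If $N=2$, the duality holds if and only if $k_2+\dots+k_n<\ell$.
\item If $2s<N$, the duality holds if and only if
\begin{equation}\label{star}
\ell>2\qquad\text{and}\qquad\sum_{i=1}^n\min(k_i,\ell-2)\leq(N-1)(\ell-2)+1\ .
\end{equation}
\item If $N\geq4$, condition \eqref{star} is necessary for the duality for every $s\geq1$.
\end{enumerate}
\end{thm}

The cases $n\leq N$ and $s=0$ are the known ones; they follow from (F2) and (F1) below. Items 1--4 are proved in Sections \ref{sec-pos} and \ref{sec-neg}.

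\begin{coro}
Let $N\geq2$.
\begin{enumerate}
\item For $(S^kV)^{\otimes n}$, the duality holds if and only if $n\leq N$ or $k<\ell$.
\item For an infinite sequence of positive integers $k_i$, it holds at every level $n$ if and only if all $k_i<\ell$.
\item For $S^kV\otimes V^{\otimes m}$, it holds if and only if
\[k<\ell\ ,\qquad\text{or}\quad m<N\ ,\qquad\text{or}\quad m\leq\max\{\ell-1,\ (N-2)(\ell-2)+1\}\ .\]
\item It holds for all $F$ and all $q$ if and only if $n\leq N$ or all $k_i=1$.
\end{enumerate}
\end{coro}
\begin{proof}
Items 1, 2 and 4 follow from item 1 of the theorem (take $\ell=2$ for the last one). Item 3 follows from items 2 and 3 of the theorem.
\end{proof}

\subsection{Two general facts}

Below, $K_{\lambda,\bk}$ is the Kostka number and $l(\lambda)$ is the number of rows of $\lambda$.

\begin{prop}\label{prop-ker}
If the duality holds for $\bk$, then $\dim\End_G(S^\bk V)=\sum_{l(\lambda)\leq N}K_{\lambda,\bk}^2$, and the kernel of the action of $H_\bk$ is the specialisation of the generic kernel. In particular this kernel is stable under transposition.
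\end{prop}
\begin{proof}
Let $\mathcal{O}=F[v]_{(v-q)}$. Over $F(v)$, the fused Hecke algebra with parameter $v$ is split semisimple, with blocks of dimensions $K_{\lambda,\bk}^2$. Each block is stable under transposition, because the simple $H_d$-modules are self-dual. The duality holds there, and the kernel is the sum of the blocks with $l(\lambda)>N$.

The intersection of this kernel with the $\mathcal{O}$-form is a direct summand as an $\mathcal{O}$-module. Its specialisation $I\subset H_\bk$ is stable under transposition, acts by zero, and has codimension $D=\sum_{l(\lambda)\leq N}K_{\lambda,\bk}^2$. On the other hand $\End_G(S^\bk V)$ is defined by linear equations with coefficients in $\mathcal{O}$, so its dimension is at least $D$. If the duality holds, this dimension is therefore $D$ and the kernel is $I$.
\end{proof}

If $M^{\bk^*}$ is a summand of $M^\bk$, the duality for $\bk$ implies the duality for $\bk^*$. This gives the following reduction.

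\begin{lem}\label{lem-move}
Let $a\in\{1,2\}$, $\ell>a$ and $n>N\geq2$. Let $\bk$ be decreasing, with positive parts and
\[\textstyle\sum_i\min(k_i,\ell-a)\geq(N+1-a)(\ell-a)+a\ .\]
Then $M^\bk$ has a summand $M^{\bk^*}$, where $\bk^*$ is decreasing, has the same parts $\geq\ell$ as $\bk$, and satisfies $k^*_{N+1-a}\geq\ell-a$ and $k^*_{N+1}\geq1$.
\end{lem}
\begin{proof}
Let $1\leq c\leq b<\ell-1$. Moving one strand from the first factor to the second and back gives an endomorphism of $M^{(b+1,c-1)}$ that factors through $M^{(b,c)}$. It is the product of the two Chevalley generators of the $q$-Schur algebra of $gl_2$. Up to units, its eigenvalues are $[t+1][b+2-c+t]$ for $0\leq t<c$. They are non-zero, so $M^{(b+1,c-1)}$ is a summand of $M^{(b,c)}$.

Suppose that $k_i<\ell-a$ for some $i\leq N+1-a$, and take $i$ minimal. By the inequality, the parts of index $>N+1-a$ have sum $>a$. So we can move one box from one of them to $k_i$ and still keep at least $a$ of them non-zero. The hypotheses are preserved, and we repeat.
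\end{proof}

\section{Recollections on representations}

Modules are finite-dimensional integrable weight modules of type 1. A module is \emph{polynomial} if its weights have non-negative entries. Weyl modules and dual Weyl modules are denoted $\Delta(\lambda)$ and $\nabla(\lambda)$. Filtrations by them are called Weyl and good filtrations.

Let $B\subset G$ be the positive Borel subalgebra. For $N=r+s$, let $P\supset B$ be the parabolic subalgebra stabilising $V'=V_r$, with Levi part $L=G_r\otimes G_s$, and let $V''=V/V'$. We view $L$-modules as $P$-modules. For a $P$-module $T$, let $T^U$ be the largest submodule on which $P$ acts through $L$. The \emph{degree} of a weight is the sum of its first $r$ entries.

The facts below are standard and hold for all $F$ and $q$. We refer to \cite{Do1,Do2,DPS}, and to \cite[Part II]{Ja} for their classical form. The Dipper--Donkin quantum group used in \cite{Do1,Do2} differs from ours by a twist, which does not affect them.

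\begin{itemize}
\item[(F1)] $\Ext^i_G(\Delta(\lambda),\nabla(\mu))=0$ unless $i=0$ and $\lambda=\mu$. Tensor products preserve Weyl filtrations and good filtrations. We have $S^kV=\nabla(k)$ and $\Gamma^kV=\Delta(k)$. The kernel of $V^{\otimes d}\to S^\mu V$ has a good filtration, and $V^{\otimes d}/\Gamma^\mu V$ has a Weyl filtration, where $\Gamma^\mu V=\bigotimes_i\Gamma^{\mu_i}V$. The map $H_d\to\End_G(V^{\otimes d})$ is surjective.

\item[(F2)] For $\alpha\in\mathbb{Z}_{\geq0}^N$, the module $S^\alpha V$ is injective among polynomial modules, and $\Hom_G(M,S^\alpha V)$ is dual to the weight space $M_\alpha$. All maps between these modules are universal. Their sum $A$ is the quantum matrix bialgebra. Its product $\mathsf{m}$ is made of crossings and merges, and for polynomial $M_1,M_2$ it gives an isomorphism
\[\Hom_G(M_1,A)\otimes\Hom_G(M_2,A)\to\Hom_G(M_1\otimes M_2,A)\ .\]
Dually, $\Gamma^\alpha V$ is projective among polynomial modules, and is generated by any vector $\bigotimes_ie_{c_i}^{\otimes\alpha_i}$ with distinct colours $c_i$.

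\item[(F3)] For $\alpha\in\mathbb{Z}_{\geq0}^s$ and $G$-modules $M,Y$, the projection $V\to V''$ induces an isomorphism
\[\Hom_G(M,S^\alpha V\otimes Y)\cong\Hom_P(M,S^\alpha V''\otimes Y)\ .\]
We have $\nabla(\lambda)^U=\nabla_L(\lambda)$, and the part of highest degree of $\Delta(\lambda)$ is $\Delta_L(\lambda)$. For $s=1$, its part of lowest degree is the $P$-quotient $\Delta(\lambda_2,\dots,\lambda_N)\otimes(V'')^{\otimes\lambda_1}$.

\item[(F4)] Let $T$ be a $G$-module. If $\gamma$ is dominant for $L$, then $\Ext^i_P(\Delta_L(\gamma),T)=\Ext^i_B(\gamma,T)$; this includes $P=G$. If $\gamma_i<\gamma_{i+1}$, then
\[\Hom_B(\gamma,T)=0\qquad\text{and}\qquad\Ext^1_B(\gamma,T)=\Hom_{P_i}\bigl(\nabla_i(\dots,\gamma_{i+1}-1,\gamma_i+1,\dots),T\bigr)\ .\]
Here $P_i$ is the $i$-th minimal parabolic subalgebra and $\nabla_i$ is a dual Weyl module for its Levi part. This module is zero if $\gamma_{i+1}=\gamma_i+1$, and simple if $2\leq\gamma_{i+1}-\gamma_i\leq\ell+1$.

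\item[(F5)] (Steinberg's theorem.) A simple polynomial module is of the form $L(\lambda)\otimes E$. Here $\lambda$ is restricted, meaning that $\lambda_i-\lambda_{i+1}<\ell$ for $i\leq N$ with $\lambda_{N+1}=0$, and $E$ is the Frobenius twist of a simple polynomial $GL_N$-module. All such products are simple, and the weights of $E$ lie in $\ell\,\mathbb{Z}_{\geq0}^N$.
\end{itemize}

\section{Extension of the duality}\label{sec-pos}

\subsection{A vanishing result}

We call a polynomial module \emph{twisted} if none of its composition factors has a restricted highest weight. This depends only on the character. By (F5), the tensor product of a twisted module with a polynomial module is twisted, and every weight of a twisted module has an entry $\geq\ell$. The kernel and the cokernel of the norm $S^\mu V\to\Gamma^\mu V$ have the same character, that of the span of the monomials with an exponent $\geq\ell$. So they are twisted.

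\begin{lem}\label{lem-van}
Let $r\geq2$ and $\ell>2$. Let $\beta$ be a composition with parts $<\ell$ such that $\sum_i\min(\beta_i,\ell-2)\leq(r-1)(\ell-2)+1$. Then for every twisted $G_r$-module $M$,
\[\Hom_{G_r}(M,S^\beta V_r)=\Ext^1_{G_r}(M,S^\beta V_r)=0\ .\]
\end{lem}
\begin{proof}
In this proof $V=V_r$ and $G=G_r$. The module $S^\beta V$ is a summand of some
\[Y_m=(S^{\ell-1}V)^{\otimes t}\otimes V^{\otimes m}\qquad\text{with}\quad t(\ell-2)+m\leq(r-1)(\ell-2)+1\ .\]
We prove the statement for $Y_m$ by induction on $m$. If $m=0$, then $t\leq r$. By (F2), $Y_0$ is injective and $\Hom_G(M,Y_0)$ is dual to a weight space of $M$ with all entries $<\ell$, which is zero.

Let $m\geq1$, so that $t\leq r-1$. By (F5) it suffices to treat $M=M'\otimes E$, with $M'$ polynomial and $E$ a non-trivial Frobenius twist. As $M'$ is a quotient of a polynomial module with a Weyl filtration, the long exact sequence reduces us to $M'=\Delta(\mu)$. We have
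\[\Ext^i_G(\Delta(\mu)\otimes E,Y_m)=\Ext^i_G(V^*\otimes\Delta(\mu)\otimes E,Y_{m-1})\ .\]
For $i\leq1$, the polynomial Weyl factors of $V^*\otimes\Delta(\mu)$ contribute nothing, by induction. The only other possible factor is $\Delta(\nu)$ with $\nu=(\mu_1,\dots,\mu_{r-1},-1)$. By (F4), it remains to show that $\Ext^i_B(\gamma,\nabla(\lambda))=0$ for $i\leq1$, where $\nabla(\lambda)$ is a factor of $Y_{m-1}$ and $\gamma$ is $\nu$ plus a weight of $E$. Note that $\gamma_{r-1}\geq0$ and $\gamma_r\equiv-1$.

Suppose that one of these groups is non-zero. We claim that
\begin{equation}\label{shape}
\lambda_{r-1}\geq\ell-2\qquad\text{and}\qquad\lambda_r\geq1\ .
\end{equation}
If $\gamma$ is dominant, then $\lambda=\gamma$, so $\lambda_r\geq\ell-1$. Otherwise choose $u$ with $\gamma_u<\gamma_{u+1}$. The only $B$-stable line of $\nabla(\lambda)$ has weight $\lambda$. So by (F4), $\lambda$ is the highest weight of a composition factor of $\nabla_u(\dots,\gamma_{u+1}-1,\gamma_u+1,\dots)$. If $u<r-1$, then again $\lambda_r=\gamma_r\geq\ell-1$. If $u=r-1$, then $\lambda_r\geq\gamma_{r-1}+1\geq1$, and there are two cases. If $\gamma_r=\ell-1$, the module $\nabla_u$ is simple and $\lambda_{r-1}=\ell-2$. If $\gamma_r\geq2\ell-1$, then $\lambda_{r-1}+\lambda_r\geq2\ell-1$ and $\lambda_{r-1}\geq\ell$. This proves \eqref{shape}.

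It follows that $\sum_{u>t}\lambda_u\geq(r-1-t)(\ell-2)+1\geq m$. But the Pieri rule gives $\sum_{u>t}\lambda_u\leq m-1$, a contradiction.
\end{proof}

\begin{lem}\label{lem-P}
Let $Z$ be a $P$-module such that $\Hom_{G_r}(-,Z)$ and $\Ext^1_{G_r}(-,Z)$ vanish on twisted modules. If $M$ is a $P$-module which is twisted over $G_r$, then $\Hom_P(M,Z)=\Ext^1_P(M,Z)=0$.
\end{lem}
\begin{proof}
Only $\Ext^1$ needs a proof. An extension of $M$ by $Z$ splits over $G_r$, and the complement $M_0$ of $Z$ is its largest twisted $G_r$-submodule. Hence $M_0$ is stable under $L$. The $P$-submodule generated by $M_0$ is a quotient of $P\otimes_LM_0$. By the PBW theorem, the latter has the character of $S(V'\otimes V''^*)\otimes M_0$, whose homogeneous parts are twisted over $G_r$. So $M_0$ is a $P$-submodule.
\end{proof}

\subsection{Proof of the duality}

\begin{prop}\label{prop-pos}
Let $s\geq1$. The duality holds if $2s<N$ and \eqref{star} is satisfied. It also holds if $N=2$ and $k_2+\dots+k_n<\ell$.
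\end{prop}
\begin{proof}
Let $r=N-s$, $\alpha=(k_1,\dots,k_s)$ and $Y=S^{k_{s+1}}V\otimes\dots\otimes S^{k_n}V$. The module $Y$ is a summand of some $V^{\otimes m}$, through universal maps. So $T=Y\otimes Y^*$ has a good filtration. By (F3), an endomorphism of $S^\bk V$ is the same as a $P$-map
\[\phi\ :\ S^\alpha V\otimes Y\to S^\alpha V''\otimes Y\ .\]
Let $\mathcal{F}_j\subset S^\alpha V$ be the $P$-submodule spanned by the monomials of degree $\geq j$. Suppose that $\phi$ vanishes on $\mathcal{F}_{j+1}\otimes Y$. We shall find a universal map that agrees with $\phi$ on $\mathcal{F}_j\otimes Y$. The proposition then follows by descending induction on $j$.

Let $\bj\leq\alpha$ be a composition of $j$ with $s$ parts. Define a universal map $\mathsf{d}_\bj:S^\alpha V\to S^{\alpha-\bj}V\otimes S^\bj V$ by splitting each factor and moving the first pieces to the left. We choose the crossings so that the colours of these pieces can only decrease. If such a piece ends in $V''$, it has therefore started in $V''$. It follows that, after projecting $S^{\alpha-\bj}V$ onto $S^{\alpha-\bj}V''$, the maps $\mathsf{d}_\bj$ kill $\mathcal{F}_{j+1}$ and induce an isomorphism
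\[\mathcal{F}_j/\mathcal{F}_{j+1}\cong\bigoplus_{\bj}S^{\alpha-\bj}V''\otimes S^\bj V'\ ,\]
which sends monomials to non-zero multiples of monomials. So $\phi$ induces $P$-maps
\[\phi_\bj\ :\ S^{\alpha-\bj}V''\otimes S^\bj V'\otimes Y\to S^\alpha V''\otimes Y\ .\]

\vskip .1cm
\textbf{1.} \emph{The map $\phi_\bj$ factors through the norm $S^\bj V'\to\Gamma^\bj V'$.} For $N=2$ this is clear, since $\phi_\bj=0$ if $j>m$ and the norm is bijective if $j\leq m<\ell$. In the other case $r\geq2$. Over $G_r$, the target of $\phi_\bj$ is a sum of modules $S^\beta V'$ with $\beta_i\leq k_{s+i}$. By \eqref{star}, Lemma \ref{lem-van} applies to each of them. The kernel and the cokernel of the norm are twisted, so Lemma \ref{lem-P} gives a factorisation by a $P$-map
\[\phi'_\bj\ :\ S^{\alpha-\bj}V''\otimes\Gamma^\bj V'\otimes Y\to S^\alpha V''\otimes Y\ .\]

\vskip .1cm
\textbf{2.} \emph{The map $\phi'_\bj$ is a sum of maps $(\mathsf{m}\otimes1)\circ(\psi\otimes f)$, where $\psi:S^{\alpha-\bj}V''\to S^{\alpha-\bj'}V''$ is universal and $f:\Gamma^\bj V'\otimes Y\to S^{\bj'}V''\otimes Y$ is a $P$-map.} Consider the $G_s$-module $Z=\Hom_{G_r}(\Gamma^\bj V',T^U)$. For $G_s$-modules $M_1,M_2$, adjunction gives
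\[\Hom_P(M_1\otimes\Gamma^\bj V'\otimes Y,M_2\otimes Y)=\Hom_{G_s}(M_1\otimes Z^*,M_2)\ ,\]
compatibly with tensoring on the left. So our claim follows from (F2) for $G_s$, provided that $Z^*$ is polynomial. For $N=2$, the only weight of $Z$ is $-j$. In the other case, the Weyl factors of $\Gamma^\bj V'$ have at most $s<r$ rows. By (F3), a factor $\nabla(\lambda)$ of $T$ can then contribute to $Z$ only if $\lambda_r=0$. Its contribution lies in $\nabla(\lambda_{r+1},\dots,\lambda_N)$, all of whose weights have entries $\leq0$.

\vskip .1cm
\textbf{3.} \emph{Each $f$ is induced by a $G$-map $\tilde f:\Gamma^\bj V\otimes Y\to S^{\bj'}V\otimes Y$.} Let $M$ be a $G$-module with a Weyl filtration and with weights of degree $\leq j$, and let $M^{[j]}$ be its part of degree $j$. Then the restriction
\[\Hom_G(M,T)\to\Hom_P(M^{[j]},T)\]
is surjective. Indeed, this is true for a Weyl module by (F3) and (F4). It passes to extensions, because the left side is exact on Weyl filtrations and the right side is left exact. We apply this to $M=(S^{\bj'}V)^*\otimes\Gamma^\bj V$, for which $M^{[j]}=(S^{\bj'}V'')^*\otimes\Gamma^\bj V'$.

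\vskip .1cm
\textbf{4.} By (F1), the map $\tilde f$ lifts to an endomorphism of $V^{\otimes(j+m)}$, and so to an element of the Hecke algebra. Hence its composition $g:S^\bj V\otimes Y\to S^{\bj'}V\otimes Y$ with the norm is universal. Now let the fused morphisms $\mathsf{m}$ and $\psi$ act on $V$ instead of $V''$, and sum the universal maps
\[(\mathsf{m}\otimes1)\circ(\psi\otimes g)\circ(\mathsf{d}_\bj\otimes1)\]
over all $\bj$ and all terms of Step 2. Fused morphisms commute with the projection $V\to V''$. So, after projection to $S^\alpha V''\otimes Y$, this sum agrees with $\phi$ on $\mathcal{F}_j\otimes Y$.
\end{proof}

\section{Endomorphisms outside the fused Hecke algebra}\label{sec-neg}

\subsection{Components and padding}

Fix $0\leq a\leq N$. The \emph{type} of a monomial of $S^\mu V$ records, in each tensor factor, the exponents of $e_{a+1},\dots,e_N$. The monomials of a given type span a $G_a$-module $S^{\mu'}V_a$. A $G$-map $S^\mu V\to S^\nu V$ therefore has \emph{components} $S^{\mu'}V_a\to S^{\nu'}V_a$, indexed by pairs of types. For $a=0$ they are its matrix coefficients.

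\begin{lem}\label{lem-comp}
The components of a universal map are universal.
\end{lem}
\begin{proof}
The part of $V^{\otimes d}$ in which $e_z$ occurs $\beta_z$ times, for each $z>a$, is the $H_d$-module induced from $e_N^{\otimes\beta_N}\otimes\dots\otimes e_{a+1}^{\otimes\beta_{a+1}}\otimes V_a^{\otimes d'}$. So the corresponding part of $M\otimes_{H_d}V^{\otimes d}$ is $\overline M\otimes_{H_{d'}}V_a^{\otimes d'}$, functorially in $M$, where $\overline M$ denotes the coinvariants of $M$ for the parabolic subalgebra of type $\beta$. For $M=M^\mu$, the Mackey formula gives $\overline M=\bigoplus M^{\mu'}$. This is the decomposition by types, since by \eqref{R} the minimal double coset representatives act on the vectors above by flips.
\end{proof}

\paragraph{Padding.} Let $\phi:S^\mu V\to S^\nu V$ be a $G$-map and $u\geq0$, and choose a factor $i$ of the source and a factor $i'$ of the target. We increase $\mu_i$ and $\nu_{i'}$ by $u$ and define a $G$-map $\phi^+$ as follows. Split a bundle $S^uV$ off the right of factor $i$, move it to the far right by crossings, apply $\phi\otimes1$, move the bundle back, and merge it into factor $i'$. We call this \emph{padding from $i$ to $i'$}.

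Take a component of $\phi$ and a colour $z>a$. Let $t$ be the exponent of $e_z$ in the factor $i$ of its source. Raising by $u$ the exponents of $e_z$ in the factors $i$ and $i'$ gives a pair of types for $\phi^+$.

\begin{lem}\label{lem-pad}
For this pair of types, assume one of the following:
\begin{itemize}
\item[(i)] $z$ is the smallest colour in one of the factors $i,i'$ and the largest colour in the other;
\item[(ii)] $i$ and $i'$ are the last factors, and $z$ is their only common colour.
\end{itemize}
Then, for a suitable choice of crossings, the component of $\phi^+$ is the component of $\phi$ multiplied by $\qb{t+u}{u}$ and by a power of $q$.
\end{lem}
\begin{proof}
In case (i), suppose that $z$ is the smallest colour in the source factor; the other case is symmetric. Choose the crossings so that the colours of the bundle can only increase. They start $\geq z$ and end $\leq z$. So the bundle is $e_z^u$ throughout, and each crossing contributes only its flip. In case (ii) there are no crossings, and the bundle is again $e_z^u$. The split gives the binomial. The powers of $q$ depend only on the types, since $z>a$.
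\end{proof}

\subsection{Construction of non-universal maps}

\begin{lem}\label{lem-theta}
Let $a\in\{1,2\}$, $N\geq a$ and $b=\ell-a>0$. Set $\mathbf{e}=e_N^b\otimes\dots\otimes e_{a+1}^b$. There is a $G$-map
\[\theta\ :\ S^\ell V\otimes(S^bV)^{\otimes(N-a)}\to(S^bV)^{\otimes(N-a)}\otimes V^{\otimes a}\otimes S^bV\]
whose component $S^\ell V_a\otimes\mathbf{e}\to\mathbf{e}\otimes V_a^{\otimes a}\otimes S^bV_a$ is not universal.
\end{lem}
\begin{proof}
Let first $N=a$. The universal maps $S^\ell V\to V^{\otimes a}\otimes S^bV$ are the multiples of the split. For $a=1$ the split is zero since $[\ell]=0$, and we take for $\theta_0$ an isomorphism between the two one-dimensional modules. For $a=2$, the quotient of $S^\ell V$ by the span of $e_1^\ell,e_2^\ell$ is the simple module $\Lambda^2V\otimes S^{\ell-2}V$, and we take for $\theta_0$ the quotient map. The generator $\si_1$ acts by $-q^{-1}$ on its image and by $q$ on the image of the split. As $\ell>2$, the map $\theta_0$ is not universal.

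For general $N$, let $\mu=(b^{N-a})$ and let $Y_N$ be the target of $\theta$. We construct by induction a $G$-map $\theta_N:S^\ell V\otimes\Delta(\mu)\to Y_N$. Use the parabolic subalgebra with $s=1$, and write $\chi=V''$ and $Y_N=S^bV\otimes Y$. By (F3), $\Delta(\mu)$ has the $P$-quotient $\Delta(b^{N-1-a})\otimes\chi^b$. So $\theta_{N-1}$ gives a $P$-map
\[S^\ell V'\otimes\Delta(\mu)\to\chi^b\otimes Y_{N-1}\subset\chi^b\otimes Y\ .\]
We extend it to $S^\ell V\otimes\Delta(\mu)$. The quotient $S^\ell V/S^\ell V'$ is filtered by the Weyl modules $S^cV'\otimes\chi^{\ell-c}$ of $L$, for $0\leq c<\ell$. By (F4), the obstructions lie in
\[\Ext^1_B\bigl((c,0,\dots,0,a-c),\ Y\otimes\Delta(\mu)^*\bigr)\ .\]
If $c\geq a$, the weight is dominant and this group vanishes by (F1). If $c=a-1$, the weight ends with $(0,1)$ and the group vanishes by (F4). If $a=2$ and $c=0$, then by (F4) the group consists of $B$-eigenvectors of weight $(0,\dots,0,1,1)$. There are none, because this weight is not dominant for $N\geq3$. So the extension exists, and (F3) turns it into $\theta_N$.

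Let $v\in\Delta(\mu)$ be a non-zero vector of the same weight as $\mathbf{e}$; this weight is extremal. By construction, the component of $\theta_N$ from $S^\ell V_a\otimes v$ to $\mathbf{e}\otimes V_a^{\otimes a}\otimes S^bV_a$ is a non-zero multiple of $\theta_0$. Finally, by (F2), the module $(S^bV)^{\otimes(N-a)}=\Gamma^\mu V$ has a map to $\Delta(\mu)$ sending $\mathbf{e}$ to $v$. We compose $\theta_N$ with this map.
\end{proof}

\begin{prop}\label{prop-neg}
Let $a\in\{1,2\}$, $b=\ell-a>0$ and $n>N>a$. Set
\[\bj=(\ell,\underbrace{b,\dots,b}_{N-a-1},\underbrace{1,\dots,1}_{a},b)\ .\]
Assume that the parts of $\bk$ can be ordered so that $k_i\geq j_i$ for $i\leq N+1$. If $N=a+1$, assume also that $\qb{k_i}{j_i}\neq0$ for $2\leq i\leq N+1$. Then the duality fails for $\bk$.
\end{prop}
\begin{proof}
Insert $a$ factors $S^0V$ before the last factor of the source of $\theta$. From each of them, pad by one strand of colour $N$ to the first factor of the target. We obtain an endomorphism of $S^\bj V$ with a non-universal component between the following types.
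\[\begin{array}{l|cccc}
\text{factor}&i=1&1<i\leq N-a&N-a<i\leq N&i=N+1\\ \hline
\text{source}&S^\ell V_a&e_{N+2-i}^b&e_N&e_{a+1}^b\\
\text{target}&e_N^\ell&e_{N+1-i}^b&V_a&S^bV_a\\
\text{colour $z$}&N&N+1-i&a+1&N
\end{array}\]
For each $i\leq N+1$, pad from $i$ to $i$ by $k_i-j_i$ strands of the colour $z$ shown in the last row. Lemma \ref{lem-pad} applies, by (i) for $i\leq N$ and by (ii) for $i=N+1$.

If $N\geq a+2$, the colour $z$ never occurs in the source factor, so all binomials equal $1$. If $N=a+1$, they are $1$ for $i=1$ and $\qb{k_i}{j_i}$ for $i\geq2$. Finally, tensor with the identity of the remaining factors, in which we take the type $e_N^{k_i}$. The resulting endomorphism of $S^\bk V$ has a non-universal component, so it is not universal by Lemma \ref{lem-comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $N\geq3$]
Item 1 follows from Lemma \ref{lem-move} and Proposition \ref{prop-neg} with $a=1$. Condition \eqref{star} is sufficient in item 3 by Proposition \ref{prop-pos}.

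Suppose that \eqref{star} fails. If $\ell=2$, item 1 applies since $n>N$. If $\ell>2$, we use Lemma \ref{lem-move} and Proposition \ref{prop-neg} with $a=2$. For $N\geq4$ there is no further condition. For $N=3$ we only need the case $s=1$, where $k_i<\ell$ for $i\geq2$ and the binomials are non-zero.
\end{proof}

\subsection{The situation $N=2$}

For $N=2$ and $n\geq3$, the inequality of item 1 is equivalent to $k_2+\dots+k_n\geq\ell$. In view of Proposition \ref{prop-pos}, the following statement completes the proof of Theorem \ref{thm-main}.

\begin{prop}
If $N=2$, $n\geq3$, $k_1\geq\ell$ and $k_2+\dots+k_n\geq\ell$, then the duality fails.
\end{prop}
\begin{proof}
By Lemma \ref{lem-move} we can assume that $k_2\geq\ell-1$. If $k_2\equiv-1$ and $k_3\not\equiv0$, Proposition \ref{prop-neg} applies with $a=1$. Otherwise, after permuting $k_1,k_2,k_3$, we are in one of two cases:
\begin{itemize}
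\item[(a)] $k_1\geq\ell$, $k_1\not\equiv-1$, $k_2\geq\ell-1$, and either $k_2\not\equiv-2$ or $k_3\not\equiv0$;
\item[(b)] $\ell=2$ and $k_1,k_2,k_3$ are even.
\end{itemize}
Indeed, if $k_3\not\equiv0$ and $k_2\not\equiv-1$, we exchange $k_1$ and $k_2$. If $k_3\equiv0$, the three parts are $\geq\ell$ and we put $k_3$ first. One of the two orders of the other parts then satisfies (a), unless both are congruent to $0$ and to $-2$.

In each case we find $\psi\in H_\bk$ whose action is non-zero while that of $\psi^T$ is zero. This suffices by Proposition \ref{prop-ker}. Padding makes sense for fused morphisms, and the transpose of a padding of $\tau$ is a padding of $\tau^T$. So we only need a fused morphism $\tau$ such that $\tau^T$ acts by zero and some padding of $\tau$ acts non-trivially on the first three factors. We then tensor with the identity. We write $x=e_1$, $y=e_2$ and use Lemma \ref{lem-pad}(i) with $a=0$.

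\vskip .2cm
\textbf{(a)} Let $\tau:M^{(\ell-1,\ell-1,1)}\to M^{(2\ell-1)}\to M^{(\ell,\ell-2,1)}$ be the merge followed by the split. Every monomial of $S^{2\ell-1}V$ has an exponent $\geq\ell$, so it is killed by the split into parts $<\ell$. Hence $\tau^T$ acts by zero. The map $\tau$ has non-zero coefficients from both
\[w=xy^{\ell-2}\otimes x^{\ell-2}y\otimes x\qquad\text{and}\qquad w'=xy^{\ell-2}\otimes x^{\ell-1}\otimes y\]
to $x^\ell\otimes y^{\ell-2}\otimes y$. Pad from $1$ to $2$ by one strand $y$, which gives the factor $[\ell-1]$. Then pad the three factors to themselves, with $x$, $y$, $y$ respectively, up to the sizes $k_1,k_2,k_3$. This gives the factor $[k_1-\ell+1][k_2-\ell+2]$ for $w$, and $[k_1-\ell+1][k_3]$ for $w'$. One of them is non-zero.

\vskip .2cm
\textbf{(b)} The split $S^2V\to V\otimes V$ has kernel $D=\langle x^2,y^2\rangle$, and sends $xy$ to a vector $\omega$ spanning a copy of the one-dimensional module $\det$. Let $\epsilon$ be the endomorphism of $M^{(2,2)}$ which splits both factors, applies $\si_2$, and merges again. It is its own transpose, up to a unit. It kills all monomials except $xy\otimes xy$, whose image $\Omega$ has a non-zero coefficient on $x^2\otimes y^2$. By (F1), $S^2V\otimes S^2V$ contains only one copy of $\det^2$, and $D\otimes D$ contains one. So $\Omega$ is a combination of $x^2\otimes y^2$ and $y^2\otimes x^2$ with non-zero coefficients.

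For $i=1,2,3$, let $\epsilon_i$ be $\epsilon\otimes1$ followed by the crossings which bring the last factor to position $i$ and can only decrease its colours. The vector $\epsilon_i(xy\otimes xy\otimes x^2)$ involves exactly the two monomials of $D^{\otimes3}$ with a single $y^2$, in a position other than $i$. These three vectors are thus pairwise independent. They lie in a space of dimension $3$, and in the kernel of the second divided power of the raising generator, which is non-zero on that space. So some $\epsilon'=\epsilon_1+c_2\epsilon_2+c_3\epsilon_3$ kills $xy\otimes xy\otimes x^2$, and therefore $xy\otimes xy\otimes D$.

Now $\epsilon'$ kills all monomials except $(xy)^{\otimes3}$, whose image is zero or spans a copy of $\det^3$. By (F1), this image lifts to such a vector in $V^{\otimes6}$. The lift is a combination of crossingless cup diagrams, each of which is obtained from $\omega^{\otimes3}$ by a braid. So there is $h\in H_6$ such that
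\[\kappa=\epsilon'-\mathrm{merge}^{\otimes3}\circ h\circ\mathrm{split}^{\otimes3}\]
acts by zero. Take $\tau=\kappa^T$. Since $D$ is a submodule killed by the split, only $\epsilon_1^T$ contributes to $\tau(y^2\otimes xy\otimes xy)$, and the result is a non-zero multiple of $\Omega\otimes y^2$. So the coefficient of $x^2\otimes y^2\otimes y^2$ is non-zero. Padding the three factors to themselves with $x$, $y$, $y$ multiplies it by a unit times $[k_2-1][k_3-1]\neq0$.
\end{proof}

\section{An example with $2s=N$}\label{sec-ex}

Let $q=1$, let $F$ have characteristic $p\geq5$, and take $N=4$ and $\bk=(2p-1,2p-1,1,1,1)$. Then $\ell=p$, $s=2$ and \eqref{star} is satisfied. We show that the duality fails nevertheless.

For $f\in S^{2p-1}V$ and $\xi,\eta\in V^*$, set $\omega_f=\partial_\xi^{p-1}\partial_\eta^{p-1}f\in V$. This vector is orthogonal to $\xi$ and $\eta$, because $\partial_\xi^p=\partial_\eta^p=0$. Therefore
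\[\omega_f\wedge\omega_g=h_{f,g}(\xi,\eta)\ \iota_\xi\iota_\eta(e_1\wedge e_2\wedge e_3\wedge e_4)\ ,\]
where $\iota$ denotes contraction. The function $h_{f,g}$ is regular where $\xi,\eta$ are independent, so it is a polynomial of bidegree $(2p-3,2p-3)$. We get a $G$-map
\[S^{2p-1}V\otimes S^{2p-1}V\to S^{2p-3}V\otimes S^{2p-3}V\otimes\Lambda^4V\ .\]
Embed $\Lambda^4V$ in $V^{\otimes4}$ and multiply the first of these four factors into the second symmetric power. Then add three factors $V$ to the source, and multiply two of them into the first symmetric power and one into the second. The result is an endomorphism $\phi$ of $S^\bk V$.

Take $a=3$, with the exponents $(p-1,p-1,1,1,1)$ of $e_4$ in the source and $(2,2p-1,0,0,0)$ in the target. The corresponding component of $\phi$ is a map
\[S^pV_3\otimes S^pV_3\to S^{2p-3}V_3\otimes\Lambda^3V_3\subset S^{2p-3}V_3\otimes V_3^{\otimes3}\ .\]
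It is non-zero: for $f=e_1^{p-1}e_2e_4^{p-1}$, $g=e_1^{p-1}e_3e_4^{p-1}$, $\xi=e_1^*$ and $\eta=e_4^*$, we find $\omega_f\wedge\omega_g=e_2\wedge e_3$. On the other hand, in every fused permutation from $(p,p)$ to $(2p-3,1,1,1)$, two of the last three strands come from the same factor. So every universal map is killed by antisymmetrising these three strands, whereas our component is multiplied by $6\neq0$. By Lemma \ref{lem-comp}, the map $\phi$ is not universal.

\begin{thebibliography}{DPS}

\bibitem[ALZ]{ALZ} H. H. Andersen, G. I. Lehrer, R. B. Zhang, \emph{Cellularity of certain quantum endomorphism algebras}, Pacific J. Math. 279 (2015), 11--35.

\bibitem[Br]{Br} J. Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $GL_n$}, arXiv:2407.07228.

\bibitem[CP]{CP} N. Cramp\'e, L. Poulain d'Andecy, \emph{Fused braids and centralisers of tensor representations of $U_q(gl_N)$}, arXiv:2001.11372.

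\bibitem[DJ]{DJ} R. Dipper, G. James, \emph{The $q$-Schur algebra}, Proc. London Math. Soc. 59 (1989), 23--50.

\bibitem[Do1]{Do1} S. Donkin, \emph{Standard homological properties for quantum $GL_n$}, J. Algebra 181 (1996), 235--266.

\bibitem[Do2]{Do2} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

\bibitem[DPS]{DPS} J. Du, B. Parshall, L. Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. 195 (1998), 321--352.

\bibitem[GP]{GP} J. Guilhot, L. Poulain d'Andecy, \emph{Kazhdan--Lusztig bases of parabolic Hecke algebras and applications to Schur--Weyl duality}, arXiv:2602.20861.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Ji]{Ji} M. Jimbo, \emph{A $q$-analogue of $U(gl(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986), 247--252.

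\bibitem[PZ]{PZ} L. Poulain d'Andecy, M. Zaimi, \emph{Fused Hecke algebra and one-boundary algebras}, arXiv:2306.10937.

\bibitem[RT]{RT} D. E. V. Rose, D. Tubbenhauer, \emph{Symmetric webs, Jones--Wenzl recursions and $q$-Howe duality}, arXiv:1501.00915.

\bibitem[Sm]{Sm} S. P. Smith, \emph{Differential operators on the affine and projective lines in characteristic $p>0$}, Lecture Notes in Math. 1220, Springer, 1986, 157--177.

\end{thebibliography}

\end{document}
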